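\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\tG}{\tilde\Gamma}
\begin{document}

\begin{center}
{\Large\bf Factorization of the partition function of\\ non-supersymmetric black holes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when the classical mixed partition function of extremal black holes in $\mathcal N=2$ supergravity factorizes into two chiral halves, for an \emph{arbitrary} prepotential. On a branch of attractors that fills an open set of moduli, it does so if and only if $|Z|^2/V_{eff}$ is constant, and the constant must be $1$, $0$ or $1/4$. The first two values give the OSV form. The third gives a real analogue, built from the prepotential at $p\pm\phi/\pi$. This extends the free energy of Parvizi and Tavanfar to $D6$-brane charge, to all electric potentials and to some non-cubic theories. For the exact special geometry of a Calabi-Yau family, the third value occurs only if the moduli space is locally symmetric.
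\end{abstract}

\section{Introduction}

The mixed partition function of BPS black holes has the factorized form $|Z_{top}|^2$ \cite{OSV}. Extremal black holes without supersymmetry obey attractor equations as well \cite{FGK,Sen,GIJT,TT,KSS}, and one would like to know their partition function. Parvizi and Tavanfar \cite{PT} proposed an answer for the cubic prepotential
\be\label{cubic}
F(X)=\frac{D(X)}{X^0}\;,\qquad D(X)=D_{ijk}X^iX^jX^k\;,\qquad i,j,k=1,\dots,n\;,
\ee
with no $D6$-brane charge and a single electric potential. Their free energy is the BPS expression multiplied by $4$, and they left open what happens beyond (\ref{cubic}). Saraikin and Vafa \cite{SV} later gave a free energy for any prepotential as an extremum over auxiliary variables, evaluated it for the $D0$-$D4$ system of the diagonal torus, and conjectured its higher-genus completion. See also \cite{SS,CdWM}. These works do not decide when the result is a product of two chiral factors. We settle this question at the two-derivative level.

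Let $Z$ be the central charge and $V=|Z|^2+|\nabla Z|^2$ the effective potential. By a \emph{branch} we mean a connected open set of real charges $\Gamma=(p^I,q_I)$ with a real analytic choice $z(\Gamma)$ of critical point of $V$, such that $dz$ is onto. The attractor points of a branch thus fill an open piece of the moduli space. Flat directions are allowed. The entropy, the potentials and the mixed free energy are
\be\label{defF}
S=\pi V\;,\qquad \phi^I=\frac{\partial S}{\partial q_I}\;,\qquad \cF(p,\phi)=S-q_I\phi^I\;,\qquad Z_{BH}=e^{\cF}\;.
\ee
We say that the free energy \emph{splits} if locally, in some duality frame,
\be\label{split}
\cF=-\frac{\pi}{2c}\Big[F_+\Big(p+\frac{c\,\phi}{\pi}\Big)-F_-\Big(p-\frac{c\,\phi}{\pi}\Big)\Big]
\ee
with holomorphic $F_\pm$ and a constant $c\neq0$. The OSV free energy is the case $c=i$. We prove three statements.

\medskip\noindent
{\bf (A)} \emph{In any special K\"ahler geometry, the free energy of a branch splits if and only if $|Z|^2/V$ is constant on it. The only possible constants are $1$ and $0$, for which $c=\pm i$, and $1/4$, for which $c=\pm1$.} In particular, a non-BPS branch with $Z\neq0$ never has a partition function of the OSV form.

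\medskip\noindent
{\bf (B)} \emph{On a branch with $V=4|Z|^2$, both $F_\pm$ are analytic continuations of the prepotential of the theory, so that}
\be\label{result}
Z_{ns.BH}=\exp\Big\{-\frac{\pi}{2}\Big[F\Big(p+\frac{\phi}{\pi}\Big)-F\Big(p-\frac{\phi}{\pi}\Big)\Big]\Big\}\;.
\ee
Every prepotential (\ref{cubic}) has such a branch, with all the charges present. The result of \cite{PT} is its reduction at $p^0=0$, and their factor $4$ is the ratio $V/|Z|^2$. We also exhibit such a branch in a theory which is not cubic in any frame.

\medskip\noindent
{\bf (C)} \emph{The exact special geometry of a complete algebraic family of Calabi-Yau threefolds has a branch with $V=4|Z|^2$ if and only if it is locally one of the symmetric cubic models.} In a type IIA theory computed by a mirror family, a non-zero Euler number or a non-zero genus-zero instanton sum therefore forbids the splitting on every non-BPS branch with $Z\neq0$.

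\medskip
The relation $V=4|Z|^2$ is the known ``rule of three''. It holds for the solutions of \cite{TT}, and for non-BPS attractors with $Z\ne0$ in symmetric and homogeneous models \cite{BFGM,DFT}. Its violation in general geometries was studied in \cite{BFM,BMR}. What is new here is its equivalence with factorization, and the consequences (B) and (C). Writing a charge as a sum of two real null vectors is familiar for three-forms \cite{Hitchin} and for symmetric models \cite{BK}. The structure behind (\ref{result}) is that of para-complex special geometry \cite{CMMS}, and two-block formulas of similar appearance occur in gauged supergravity \cite{HHZ}.

Two comments fix the scope of these statements.\\
$1.\;$ We call every critical point of $V$ an attractor and make no claim about stability, for which see \cite{NTT,ZZ}. The results hold in particular for branches of minima.\\
$2.\;$ The partition function is understood at the saddle point, with no measure factor. A higher-genus formula with two factors depending on $p\pm c\phi/\pi$ must reduce to (\ref{split}) at large charge, so (A) and (C) constrain all such formulas. The conjecture of \cite{SV} involves a further extremization and is not of this type.

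In section 2 we write the attractor equations in a form suited to varying the charges, and solve them on twisted cubics. Section 3 turns (\ref{split}) into a condition on the Hessian of the entropy and then derives (A), (B) and (C) in turn. Section 4 lists what remains open.

\section{Attractor equations}

The symplectic product is $\la\Gamma,\Gamma'\ra=p^Iq'_I-q_Ip'^I$. The multiples of the period vectors $(X^I,F_I)$ form a complex Lagrangian cone $\cL$ of dimension $n+1$. We set $\Omega=e^{K/2}(X^I,F_I)$, with $\la\Omega,\bar\Omega\ra=i$. For holomorphic tangent vectors to the moduli space we write
$$
U_v=v^i\nabla_i\Omega\;,\qquad (v,w)=g_{i\bar j}\,\bar v^{\bar j}w^i\;,\qquad Y(v,w,x)=i\,C_{ijk}v^iw^jx^k\equiv(v\circ w,x)\;.
$$
The product $\circ$ is symmetric and \emph{antilinear} in each factor. Let $\delta$ be the covariant variation along $\delta z=v$. The identities of special geometry \cite{CDF} read
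\be\label{sg}
\delta\Omega=U_v\;,\qquad \delta U_w=U_{\delta w}+\overline{U_{v\circ w}}+(v,w)\,\Omega\;.
\ee
In addition $\bar\nabla Y=0$, and $\nabla Y$ is totally symmetric.

Every real symplectic vector has a unique expansion
$$
[a,u]\equiv a\,\Omega+U_u+c.c.
$$
From $\la U_v,\overline{U_w}\ra=-i(w,v)$ and (\ref{sg}) one gets
\begin{align}
\la[a,u],[a',u']\ra&=2\,\Im\big(\bar a a'-(u,u')\big)\;,\label{prod}\\
\delta[a,u]&=[\,\delta a+(v,u)\,,\;\delta u+av+v\circ u\,]\;.\label{var}
\end{align}
For the charge vector $\Gamma=[a,u]$ we have $a=i\bar Z$ and $V=|a|^2+|u|^2$. The variable $C$ of \cite{PT} is $2e^{K/2}a$. At fixed $\Gamma$, (\ref{var}) gives $\delta V=-2\,\Re\,(v,\,2\bar au+u\circ u)$. Hence the attractor equation is
\be\label{att}
u\circ u=-2\bar a\,u\;,\qquad\text{that is}\qquad Y(u,u,x)=-2a\,(u,x)\quad\text{for all }x\;.
\ee
It implies $(u,v\circ u)=-2\bar a\,(v,u)$ for all $v$.

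Define $J[a,u]=[-ia,iu]$. This operator preserves (\ref{prod}) and squares to $-1$. At the attractor point, $\tG=(\tilde p,\tilde q)\equiv J\Gamma$ is the Freudenthal dual of the charge \cite{FMY}. Since $V$ is stationary in $z$, along a branch we have
\be\label{dS}
S=\frac{\pi}{2}\la\tG,\Gamma\ra\;,\qquad dS=\pi\la\tG,d\Gamma\ra\;.
\ee
Our main tool is the linear operator $\sH$ defined by $\delta\tG=\sH\,\delta\Gamma$. By (\ref{dS}) it is the Hessian of $S/\pi$ with one index raised, so $\la\sH\xi,\eta\ra=-\la\xi,\sH\eta\ra$. The operator $J$ has the same property.

From now on $\delta$ is a variation along the branch, and $v=dz(\delta\Gamma)$. Applying (\ref{var}) to $\Gamma$ and to $\tG$ gives
$$
(\sH-J)\,\delta\Gamma=[\,2i(v,u)\,,\;-2i(av+v\circ u)\,]\;.
$$
We pair this with $[\mu a,\nu u]$, where $\mu,\nu$ are complex numbers, and use (\ref{att}):
\be\label{key}
\la[\mu a,\nu u],(\sH-J)\,\delta\Gamma\ra=4\,\Re\big[(\bar\mu+\nu-2\bar\nu)\,\bar a\,(v,u)\big]\;.
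\ee
The factor $\bar\mu+\nu-2\bar\nu$ vanishes for $(\mu,\nu)=(1,1)$ and $(3i,i)$. Since $\sH-J$ is skew,
\be\label{HQ}
\sH\Gamma=J\Gamma\;,\qquad \sH Q=JQ\;,\qquad Q\equiv[3ia,iu]\;.
\ee
For $J\Gamma$, which has $(\mu,\nu)=(-i,i)$, the factor is $4i$. Because $v$ can be any vector, $(\sH-J)J\Gamma\neq0$ unless $a$ or $u$ vanishes. Thus
\be\label{notOSV}
\sH^2\Gamma\neq-\Gamma\qquad\text{if } a\neq0 \text{ and } u\neq0\;.
\ee

We now describe a general way to solve (\ref{att}). Let $P$ be a homogeneous cubic map from $\mathbb R^2$ to the space of charges, extended to $\mathbb C^2$. Let $m_\pm\in\mathbb R^2$, and suppose that $P(m)$ is a non-zero vector of $\cL$ for $m$ near $m_++im_-$. We call such a $P$ a \emph{real twisted cubic} in $\cL$. It is a copy of the $t^3$ model inside the given geometry. We claim that the charge
\be\label{sol}
\Gamma=P(m_+)+P(m_-)
\ee
has an attractor at the point with period vector $P(m_++im_-)$, and that
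\be\label{solprop}
V=4|Z|^2\;,\qquad \Gamma\pm\tG=2P(m_\pm)\;,\qquad S=\pi\la P(m_+),P(m_-)\ra\;.
\ee

To see this, put $m_0=\frac12(m_++im_-)$ and $\Pi(\zeta)=2P(m_0+\zeta\bar m_0)$. Reality of $P$ gives $\Pi=\Pi_0+\zeta\Pi_1+\zeta^2\bar\Pi_1+\zeta^3\bar\Pi_0$, where $\Pi_0=a'\Omega$ and $\Pi_1$ is tangent to $\cL$. As $\cL$ is a Lagrangian cone, $\la\Pi,\partial_\zeta\Pi\ra=0$. The $\zeta^3$ term of this identity is $2\la\Pi_1,\bar\Pi_0\ra=0$, so $\Pi_1$ has no component along $\Omega$. Therefore
\be\label{Pi}
\Pi(\zeta)=a'\Omega+\zeta\,U_{u'}+\zeta^2\,\overline{U_{u'}}+\zeta^3\,\overline{a'\Omega}
\ee
for some $u'$. For any vector of this form,
\be\label{PidPi}
\la\Pi,\partial_\zeta\Pi\ra=i\zeta^2\big(3|a'|^2-|u'|^2\big)\;,
\ee
and so $|u'|^2=3|a'|^2$. At $\zeta=0$ the moduli move with velocity $v=u'/a'$. By (\ref{sg}), the $\bar U$ component of $\partial^2_\zeta\Pi$ is $a'\,\overline{U_{v\circ v}}$. Comparing with (\ref{Pi}) gives $u'\circ u'=2\bar a'u'$. Now define $a$ and $u$ by
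\be\label{prime}
a'=(1-i)\,a\;,\qquad u'=(1+i)\,u\;.
\ee
In these variables the last equation is exactly (\ref{att}). Moreover,
\be\label{ends}
[a,u]+J[a,u]=\Pi(1)\;,\qquad [a,u]-J[a,u]=i\,\Pi(-1)\;.
\ee
The right hand sides are $2P(m_+)$ and $2P(m_-)$, which proves (\ref{sol}) and (\ref{solprop}).

As a first application consider (\ref{cubic}). Its period vectors $e(t)=(1,t^i;-D(t),\partial_iD(t))$ obey $\la e(s),e(t)\ra=D(s-t)$. Let $\mathcal C$ be the cone of values of $\Im\,t$ for which $e^{-K}=-8D(\Im\,t)$ and the metric are positive. For real $s,s'$, the map
$$
P(\alpha,\beta)=(\alpha+\beta)^3\,e\Big(\frac{\alpha s+\beta s'}{\alpha+\beta}\Big)
$$
is a real cubic polynomial. Taking $m_+=(\alpha,0)$ and $m_-=(0,\beta)$ we find, whenever $\alpha\beta(s'-s)\in\mathcal C$,
\be\label{cubsol}
\Gamma=\alpha^3e(s)+\beta^3e(s')\;,\qquad t=\frac{\alpha s+i\beta s'}{\alpha+i\beta}\;,\qquad S=\pi\alpha^3\beta^3D(s-s')\;.
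\ee
The $2n+2$ numbers $(\alpha,\beta,s,s')$ are local coordinates on charge space. Indeed, the determinant of the symplectic pairing between the tangent spaces of the cone at $e(s)$ and $e(s')$ is a non-zero multiple of $\det\partial_i\partial_j\log|D|$ at $s'-s$. This does not vanish, because the metric is positive. The map to $t$ is clearly a submersion, so (\ref{cubsol}) defines a branch.

For $\beta=-\alpha$ we have $p^0=0$, $p^i=\alpha^3(s-s')^i$ and $\hat q_0=-D(p)/4\alpha^6$. Here $\hat q_0=q_0+\frac1{12}D^{ij}q_iq_j$, and $D^{ij}$ is the inverse of $D_{ij}=D_{ijk}p^k$. We recover the entropy $S=2\pi\sqrt{-\hat q_0D(p)}$ of \cite{TT,KSS}. The critical points (\ref{cubsol}) with $p^0\neq0$ are also known \cite{TT,NTT}; they belong to the aligned family of \cite{ZZ}.

\section{The mixed partition function}

\subsection{\underline{The OSV form and its real analogue}}

By (\ref{defF}) and (\ref{dS}),
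\be\label{dF}
\phi^I=\pi\tilde p^I\;,\qquad d\cF=-q_I\,d\phi^I-\pi\tilde q_I\,dp^I\;,\qquad \cF=-\frac\pi2\big(\tilde p^Iq_I+p^I\tilde q_I\big)\;.
\ee
For a BPS black hole $u=0$, and $\Gamma+i\tG=2a\Omega$ lies on $\cL$. This is the origin of the OSV formula $\cF=-\pi\,\Im F(p+i\phi/\pi)$. The same mechanism works whenever $\Gamma+c\tG$ stays on some Lagrangian cone. More precisely,
\be\label{crit}
\cF\ \text{splits with parameter } c\qquad\Longleftrightarrow\qquad c^2\,\sH^2=1\;.
\ee

Both directions rest on the identity
\be\label{iso}
\la(1\pm c\sH)\xi,(1\pm c\sH)\eta\ra=\la\xi,(1-c^2\sH^2)\eta\ra\;.
\ee
If (\ref{split}) holds, then (\ref{dF}) gives $q_I\pm c\tilde q_I=\partial_IF_\pm(p\pm c\tilde p)$. The vectors $\Gamma\pm c\tG$ then move on Lagrangian submanifolds, and (\ref{iso}) vanishes.

Conversely, let $c^2\sH^2=1$. Then $\frac12(1\pm c\sH)$ are complementary projectors with isotropic images, so each has rank $n+1$. The maps $\Gamma\mapsto\Gamma\pm c\tG$, extended holomorphically, sweep out two Lagrangian submanifolds $\cL_\pm$. These are cones, since $\sH\Gamma=\tG$. In a generic real frame $p\pm c\tilde p$ are coordinates on $\cL_\pm$, and so $(p,\phi)$ are coordinates on the branch. The prepotentials of the two cones are $F_\pm=\frac12(p^I\pm c\tilde p^I)(q_I\pm c\tilde q_I)$. The last equation of (\ref{dF}) is now (\ref{split}). This proves (\ref{crit}).

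We shall use one more consequence of (\ref{iso}). Put $R=\Gamma+c\tG$. If $\la R,dR\ra=0$ on the branch, the exterior derivative of this one-form vanishes too. Thus
\be\label{oneform}
\la R,dR\ra=0\qquad\Longrightarrow\qquad c^2\,\sH^2=1\;.
\ee

\subsection{\underline{The three values of $|Z|^2/V$}}

We now prove (A). If $u$ vanishes identically, the ratio is $1$, and we have just seen that $\cF$ splits with $c=i$. If $a$ vanishes identically, the ratio is $0$ and $\Gamma-i\tG=2U_u$. By (\ref{sg}) and (\ref{att}),
$$
\la U_u,\delta U_u\ra=-i\,Y(v,u,u)=0\;.
$$
So $\sH^2=-1$ by (\ref{oneform}). The free energy again has the OSV form, with the prepotential of the cone swept out by $U_u$. In every other case $a$ and $u$ are both non-zero on a dense open subset of the branch, and we work there.

\emph{Splitting implies $V=4|Z|^2$.} From (\ref{prod}),
$$
\la\Gamma,Q\ra=2\big(3|a|^2-|u|^2\big)=2\big(4|Z|^2-V\big)\;.
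$$
If $c^2\sH^2=1$, then (\ref{HQ}) gives
$$
\la\Gamma,Q\ra=\la J\Gamma,JQ\ra=\la\sH\Gamma,\sH Q\ra=-c^{-2}\la\Gamma,Q\ra\;.
$$
The value $c^2=-1$ is excluded by (\ref{notOSV}). Hence $\la\Gamma,Q\ra=0$.

\emph{A constant ratio must be $1/4$.} Define real one-forms on the branch by
$$
\frac{\delta a}{a}=\sigma+i\chi\;,\qquad \frac{(u,\delta u)}{|u|^2}=\rho+i\psi\;.
$$
Vary the second equation in (\ref{att}), set $x=u$, and use (\ref{att}) again on $Y(u,u,\delta u)$. The result is
\begin{align}
(\nabla_vY)(u,u,u)&=4a\,(u,\delta u)-2a\,(\delta u,u)-2|u|^2\delta a\nonumber\\
&=2a|u|^2\big[\rho-\sigma+i(3\psi-\chi)\big]\;.\label{T}
\end{align}
Suppose that $|Z|^2/V$ is constant. Then $\rho-\sigma=\delta\log(|u|/|a|)=0$, so $a^{-1}(\nabla_vY)(u,u,u)$ is imaginary for every $v$. It is also complex linear in $v$, and so it vanishes. We obtain
\be\label{lock}
(\nabla_vY)(u,u,u)=0\quad\text{for all }v\;,\qquad \chi=3\psi\;.
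\ee

Next vary the equation $(\nabla_uY)(u,u,u)=0$. The terms with $\delta u$ drop out by (\ref{lock}) and the symmetry of $\nabla Y$. What remains is a term linear in $v$ plus a term linear in $\bar v$, and they must vanish separately. Since $\bar\nabla Y=0$, the second one gives
$$
\big([\bar\nabla_{\bar u},\nabla_u]\,Y\big)(u,u,u)=0\;.
$$
By (\ref{sg}) and (\ref{att}), this commutator acts on $\Omega$ and $U_u$ as
$$
\Omega\mapsto|u|^2\,\Omega\;,\qquad U_u\mapsto U_{u\circ(u\circ u)}-|u|^2U_u=\big(4|a|^2-|u|^2\big)U_u\;.
$$
The tensor $Y$ has three indices and twice the K\"ahler weight of $\Omega$. It therefore transforms like three factors of $U$ divided by one factor of $\Omega$, and
$$
0=\big[3\big(4|a|^2-|u|^2\big)-|u|^2\big]\,Y(u,u,u)=-8a|u|^2\big(3|a|^2-|u|^2\big)\;.
$$
Hence $V=4|Z|^2$. This use of the curvature is close to the analysis of the rule of three in \cite{BFM,BMR}.

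\emph{$V=4|Z|^2$ implies splitting.} For any real vector $[b,w]$ defined along the branch, (\ref{prod}) and (\ref{var}) give
\be\label{RdR}
\la[b,w],\delta[b,w]\ra=2\,\Im\big[\bar b\,\delta b-(w,\delta w)+(v,\,2\bar bw-w\circ w)\big]\;.
\ee
Define $a',u'$ and $\Pi(\zeta)$ by (\ref{prime}) and (\ref{Pi}). For a constant angle $\theta$ take
$$
R_\theta=[\,e^{3i\theta}a',\,e^{i\theta}u'\,]=e^{3i\theta}\,\Pi(e^{-2i\theta})\;.
$$
The attractor equation, $u'\circ u'=2\bar a'u'$, removes the last term of (\ref{RdR}). Using (\ref{lock}) and $|u|^2=3|a|^2$ we are left with
\be\label{Rtheta}
\la R_\theta,\delta R_\theta\ra=4\big(|a|^2\chi-|u|^2\psi\big)=0\;.
\ee
Since $R_0=\Gamma+\tG$, (\ref{oneform}) gives $\sH^2=1$. So $\cF$ splits with $c=\pm1$, and by (\ref{crit}) with no other value. This completes the proof of (A).

\subsection{\underline{Partition function of the branches with $V=4|Z|^2$}}

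To prove (B) we must identify $\cL_\pm$. Consider the map
$$
f(\Gamma,\zeta,\lambda)=\lambda\,\Pi(\zeta)\;,
$$
extended holomorphically to a connected complex neighbourhood of a given charge. The one-form $\la f,df\ra$ vanishes. Its $\lambda$ component is trivially zero, and its $\zeta$ component is zero by (\ref{PidPi}). Its $\Gamma$ components are polynomials in $\zeta$, which vanish on the unit circle by (\ref{Rtheta}). The image of $df$ is therefore isotropic, and $f$ has rank at most $n+1$.

At $\zeta=0$ we have $f=\lambda a'\Omega(z(\Gamma))$. Because $dz$ is onto, this already has rank $n+1$ and covers an open piece of $\cL$. By the constant rank theorem, $f$ takes its values in $\cL$ for all small $\zeta$. So \emph{every attractor point of the branch lies on a real twisted cubic} (\ref{Pi}), and the construction (\ref{sol}) gives all such branches.

At $\zeta=\pm1$ the map $f$ covers $\cL_\pm$, by (\ref{ends}), and again has rank $n+1$. The points where the rank drops form a proper analytic subset, whose complement is connected. Thus $\cL_+$ and $\cL_-$ are analytic continuations of $\cL$. In a frame where the $X^I$ are coordinates on these cones, $F_\pm$ are continuations of $F$, and they are real for real arguments. This establishes (\ref{result}).

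For the branch (\ref{cubsol}) of an arbitrary cubic theory we get
\be\label{cubF}
\cF_{ns.BH}=-\frac{\pi}{2}\left[\frac{D(p+\phi/\pi)}{p^0+\phi^0/\pi}-\frac{D(p-\phi/\pi)}{p^0-\phi^0/\pi}\right]\;.
\ee
At $p^0=0$ this reduces to
$$
\cF_{ns.BH}=-\frac{\pi^2D(p)+3D_{ij}\phi^i\phi^j}{\phi^0}\;.
$$
Transforming back from $\phi^i$ to $q_i$ leaves $-\pi^2D(p)/\phi^0$, with $\phi^0$ conjugate to $\hat q_0$. On this solution $\Im\,t^i=\pi p^i/\phi^0$, while in \cite{PT} $\Im\,t^i=-p^i/2\,\Im(CX^0)$. Hence $\phi^0=-2\pi\,\Im(CX^0)$, and the reduced free energy is
$$
\frac{\pi}{2}\,\frac{D(p)}{\Im(CX^0)}\;,
$$
which is the result of \cite{PT}. A cubic theory can have other branches as well \cite{ZZ}. By (A), each of them splits only if its own ratio $|Z|^2/V$ is constant.

Formula (\ref{result}) is not confined to cubic theories. Take two moduli and
\be\label{dP}
F=-\tfrac32\,\big(X^0X^1X^2\big)^{2/3}\;.
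\ee
The cone consists of the vectors $\lambda\,(t_I;-1/t_I)$ with $t_0t_1t_2=1$. It is the cone over the Legendrian del Pezzo surface of degree six \cite{Buc}. One finds $e^{-K}=8\prod_I\Im\,t_I$. The metric is thus induced from that of the STU model, and is positive in the region $\Im\,t_I>0$, which contains $t_I=e^{2\pi i/3}$.

This theory is not cubic in any frame. A linear symplectic symmetry of a Lagrangian cone is generated by a quadratic form that vanishes on it. On our cone the $21$ quadratic monomials in $X^I,F_I$ are proportional to distinct characters of the torus $t_0t_1t_2=1$, except that the three products $X^IF_I$ coincide. So there are exactly two symmetry generators. A cubic model with two moduli has at least three, namely two axion shifts and a dilatation.

With indices taken modulo $3$, the cone is parametrized by
$$
P(\ell)=\big(\ell_I^2\,\ell_{I+1}\,;\,-\ell_{I+1}\,\ell_{I+2}^2\big)\;,\qquad t_I=\ell_I/\ell_{I+2}\;.
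$$
The restriction of $P$ to the plane spanned by $A,B\in\mathbb R^3$ is a real twisted cubic. By (\ref{sol}) and (\ref{solprop}), whenever $\Im\,t_I>0$ we have an attractor with
$$
\Gamma=P(A)+P(B)\;,\qquad t_I=\frac{A_I+iB_I}{A_{I+2}+iB_{I+2}}\;,\qquad S=\pi\prod_I\big(B_IA_{I+2}-A_IB_{I+2}\big)\;.
$$
The Jacobian of $(A,B)\mapsto\Gamma$ is a polynomial. It is non-zero at the complex point $(\ell,\bar\ell)$, because $P$ is an immersion for $\ell_I\neq0$ and the tangent spaces at $\Omega$ and $\bar\Omega$ are complementary. It is therefore non-zero for generic real $(A,B)$. The map to $t$ is a submersion, so we have a branch. Its free energy is, with real cube roots,
\be
\cF_{ns.BH}=\frac{3\pi}{4}\left[\prod_I\Big(p^I+\frac{\phi^I}{\pi}\Big)^{2/3}-\prod_I\Big(p^I-\frac{\phi^I}{\pi}\Big)^{2/3}\right]\;.
\ee

\subsection{\underline{Calabi-Yau families beyond the large volume limit}}

Let $\mathcal M$ be the smooth connected quasi-projective base of a family of Calabi-Yau threefolds. We take the family to be complete, meaning that its Kodaira-Spencer map is an isomorphism, so $\dim\mathcal M=h^{2,1}=n$. The period map takes values in the orbit $\mathbb D$ of a Hodge structure under the real points of the connected algebraic monodromy group. This orbit is open in a projective variety $\check{\mathbb D}$, of dimension $d\geq n$.

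We need the following case of the Ax-Schanuel theorem of Bakker and Tsimerman \cite[Theorem 1.1]{BT}. Suppose that $d>n$, and that the periods along a germ of holomorphic curve in $\mathcal M$ lie on an algebraic curve $\Sigma\subset\check{\mathbb D}$. Then the germ lies in a proper weak Mumford-Tate subvariety. That is, its periods stay in an orbit $N(\mathbb R)h$ which does not contain the whole period image, where $h\in\mathbb D$ and $N$ is a normal $\mathbb Q$-subgroup of the Mumford-Tate group of $h$. To get this from their statement, note that in $\mathcal M\times\check{\mathbb D}$ the subvariety $\mathcal M\times\Sigma$ has codimension $d-1$ and the graph of the period map has codimension $d$. Their intersection contains a curve, whose codimension $n+d-1$ is less than $2d-1$.

Assume that there is a branch with $V=4|Z|^2$, and that $d>n$. We derive a contradiction. Let $\vartheta_v$ be the part of (\ref{sg}) that lowers the Hodge degree,
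$$
\vartheta_v\Omega=U_v\;,\qquad \vartheta_vU_w=\overline{U_{v\circ w}}\;,\qquad \vartheta_v\overline{U_w}=(w,v)\,\bar\Omega\;,\qquad\vartheta_v\bar\Omega=0\;.
$$
These operators commute with each other. They lie in the complexification of $\mathfrak s$, the semisimple part of the Lie algebra of the generic Mumford-Tate group $MT$.

The attractor points fill an open set, so we can choose one, $z$, with two properties. First, its Mumford-Tate group is $MT$. Second, for each of the finitely many ideals of $\mathfrak s$, the component of $\vartheta$ in that ideal is non-zero at $z$ unless it vanishes identically. These conditions exclude only countably many proper analytic subsets.

By subsection 3.3, the twisted cubic (\ref{Pi}) defines a curve through $z$ with tangent along $u$. On it the Hodge filtration is given by the line spanned by $\Pi(\zeta)$, the image of $df$, and the symplectic complement of the line. All three depend rationally on $\zeta$, so the theorem of \cite{BT} applies and yields $N$ and $h$. The Mumford-Tate group of $h$ is contained in $MT$. It also contains that of $z$, since the Hodge structure at $z$ is in $N(\mathbb R)h$. Hence it equals $MT$, and $N$ is normal in $MT$.

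Write $\mathfrak s=\mathfrak n\oplus\mathfrak n'$ as a sum of ideals, with $\mathfrak n=\mathfrak s\cap{\rm Lie}\,N$. Both ideals are compatible with the Hodge decomposition. Let $\vartheta'_v$ be the component of $\vartheta_v$ in $\mathfrak n'$. The curve is tangent to the orbit, so $\vartheta_u$ and its conjugate $\bar\vartheta_u$ belong to $\mathfrak n_{\mathbb C}$ and commute with $\vartheta'_v$. Now
$$
\bar\vartheta_u^{\,3}\,\bar\Omega=\overline{Y(u,u,u)}\;\Omega\;,\qquad Y(u,u,u)=-2a|u|^2\neq0\;.
$$
Since $\vartheta'_v\bar\Omega=0$, it follows that $\vartheta'_v\Omega=0$. Then
$$
\vartheta'_vU_w=[\vartheta'_v,\vartheta_w]\,\Omega=[\vartheta'_v,\vartheta'_w]\,\Omega=0\;,
$$
because the last commutator is the $\mathfrak n'$ component of $[\vartheta_v,\vartheta_w]=0$. Finally $\vartheta'_v\overline{U_w}$ is a multiple of $\bar\Omega$, and $\la\Omega,\vartheta'_v\overline{U_w}\ra=-\la\vartheta'_v\Omega,\overline{U_w}\ra=0$. So $\vartheta'$ vanishes at $z$, and by the choice of $z$ it vanishes everywhere. The whole period image then lies in $N(\mathbb R)h$, which is the contradiction.

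We conclude that $d=n$. The period map is then a local isomorphism onto $\mathbb D$, and every tangent direction of $\mathbb D$ is horizontal. Thus $\mathbb D$ is a Hermitian symmetric domain, and the special K\"ahler metric, being invariant, is locally symmetric. Since $Y\neq0$, the classification of symmetric special geometries \cite{CVP} shows that it is one of the cubic models. Conversely, those models have the branch (\ref{cubsol}). This proves (C).

For example, if the monodromy is Zariski dense in $Sp(2n+2)$, then $d=\frac12(n^2+5n+2)>n$. No non-BPS branch with $Z\neq0$ splits in such a family.

Consider also a type IIA theory whose prepotential is computed by a mirror family. It is the sum of a real polynomial in $t$ of degree three, an imaginary constant proportional to $\zeta(3)$ times the Euler number, and the instanton sum, all multiplied by $(X^0)^2$. If $d=n$, the cone $\cL$ is algebraic, so the instanton sum is an algebraic function of $t$. It is periodic under integer shifts and decays at large volume, hence it is zero. The prepotential is then single valued, and by (B) it is real for real arguments. So the Euler number is zero as well. Either correction, however small, rules out (\ref{split}) for the non-BPS branches with $Z\neq0$.

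\section{Open questions}

Three problems are left unanswered by this analysis.\\
$1.\;$ We assumed that the attractor points of a branch fill an open set of moduli. For one modulus and a non-BPS family with $Z\neq0$ this is automatic at generic charges, since (\ref{att}) has only a two-dimensional set of solutions at each point. With more moduli, we have not classified the families whose attractor points lie on a proper submanifold.\\
$2.\;$ By (B), the theories with a real splitting are covered by real twisted cubics. They include all the cubic models and the model (\ref{dP}). A complete list of them is not given here.\\
$3.\;$ For the symmetric models allowed by (C), it remains to be seen whether (\ref{result}) has a factorized higher-derivative completion. The mismatch found in \cite{SS} suggests that the topological string F-terms alone will not provide it.

\end{document}
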